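\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\fin}{\mathsf{fin}}

\begin{document}

\title{Motion Planning for Snake-Like Robots by a Single Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\sc Snake Game} problem, a snake occupies a path on $k$ vertices of a
graph and must crawl to a prescribed position without running into itself.
Gupta, Sa'ar and Zehavi proved that the problem can be solved, and a shortest
route found, in time $k^{\OO(k)}n^3\log^2 n$ on $n$-vertex graphs. We give a
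short, self-contained proof of this theorem. We attach a polynomial to each
position of the snake, and run a breadth-first search that ignores a position
if its polynomial is a linear combination of those seen earlier with the same
head. The polynomials lie in a space of dimension $(k-1)!$, so each vertex is
expanded at most $(k-1)!$ times. The proof needs neither color-coding nor any
theorem on representative families. The algorithm is deterministic, and on
graphs with $m$ edges it runs in time $\OO((k!)^3m+n)$, which is linear for
every fixed $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A snake-like robot advances its head, and the rest of its body follows along
the same track. Planning its motion is harder than planning that of a point,
because the places that the head has just left stay blocked for a while. The
{\sc Snake Game} problem isolates this difficulty. The environment is a graph
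with $n$ vertices and $m$ edges, the robot is a simple path on $k$ vertices,
and we ask whether it can get from one given position to another.

De Biasi and Ophelders~\cite{DO18} showed that this question is
\textsf{PSPACE}-complete, even for grid graphs. Breadth-first search (BFS) over
all positions answers it in time $n^{\OO(k)}$. The main theorem of Gupta, Sa'ar
and Zehavi~\cite{GSZ} removes $k$ from the exponent of $n$: there is an
algorithm that solves {\sc Snake Game} on general graphs in time
$k^{\OO(k)}n^3\log^2 n$, and finds a shortest route when there is one. Hence
the problem is {\em fixed-parameter tractable (FPT)} in $k$. That theorem is
the subject of this paper. We do not revisit the kernelization lower bound or
the treewidth reduction of~\cite{GSZ}.

\subsection{Our Contribution and Methods}

We show that the naive BFS already achieves this running time, and in fact time
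$\OO((k!)^3m+n)$, once a single pruning rule is added to it.

Suppose that the snake lies on $v_1,\ldots,v_k$, with its head on $v_1$, and
that the head visits $x_1,x_2,\ldots$ next. The head avoids the body now behind
it exactly when $x_j\neq v_i$ for all $i\geq2$ and $j\geq1$ with $i+j\leq k$.
In other words, the product of the corresponding differences $x_j-v_i$ must be
nonzero. View this product as a polynomial in the future moves. Wherever a
linear combination of polynomials is nonzero, one of them is nonzero. So, among
positions with the same head, a position whose polynomial is spanned by earlier
ones allows no new continuation, and the search may ignore it. Counting
monomials shows that at most $(k-1)!$ positions per head remain.

Apart from Gaussian elimination, the only outside fact that we use is that a
prime between $n$ and $2n$ exists and can be found quickly.

\subsection{Related Works in Parameterized Complexity}

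\noindent{\bf Earlier Approaches.}
Gupta, Sa'ar and Zehavi~\cite{GSZ} group the moves into blocks of $k-1$. They
sparsify the resulting configuration graph by an ordered form of
color-coding~\cite{AYZ95}, derandomized with splitters~\cite{NSS95}, and
justify this by an exchange argument on triplets of configurations. A second
construction deals with route lengths not divisible by $k-1$. Their time
analysis also calls on their treewidth reduction to bound the number of edges.
None of these steps is needed here. Independently, Demaine et
al.~\cite{Demaine19} used tree-depth to show that reachability is FPT for a
path that may slide in both directions.

The work closest to ours is that of Fluschnik, Kellerhals and
Renken~\cite{FKR24} on walks in which any $r+1$ consecutive vertices have
different colors. Their problem prescribes only the two end vertices. Still,
with $r=k-1$ and a separate color for each vertex, their walks are the tracks
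of a snake, so their method offers a second approach to the theorem. The idea
of storing, at each vertex, only enough partial walks to serve every ordered
continuation is theirs, and its unordered form goes back to
Monien~\cite{Monien85}. Their proof has two parts, each resting on an external
theorem. For each length separately, they prune the walks with the
representative-family algorithm of Fomin et al.~\cite{FLPS16}. Then they bound
the length of a shortest walk with Frankl's skew version of Bollob\'as's
theorem~\cite{Frankl82}. Our proof replaces both parts by one count of
monomials. An explicit polynomial does the pruning, and since we keep one basis
per vertex for the whole search, no separate length bound is required.

\medskip
\noindent{\bf Origins of the Technique.}
Pruning a BFS by linear dependence is a classical device in automata theory;
see Tzeng's equivalence test~\cite{Tzeng92}. Jansen and Pieterse~\cite{JP16}
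sparsify constraint satisfaction problems by keeping a basis of low-degree
polynomials. Blokhuis~\cite{Blokhuis90} expressed disjointness by a product of
differences in order to prove Bollob\'as's theorem and its extensions. One of
these extensions is Alon's product bound~\cite{Alon85}, of which our number
$(k-1)!$ is an instance. Our contribution is to combine these ideas into a
direct proof, which invokes none of the results just mentioned.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Snake Game.}
Let $G$ be a simple undirected graph with $n$ vertices and $m$ edges, given by
adjacency lists. The following definitions are equivalent to those
of~\cite{GSZ}.

\begin{definition}[{\bf Configuration, Transition, Route}]
A {\em configuration} is a tuple $(v_1,\ldots,v_k)$ of distinct vertices in
which consecutive vertices are adjacent. Its {\em head} is $v_1$ and its
{\em tail} is $v_k$. A {\em $1$-transition} leads from a configuration
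$(v_1,\ldots,v_k)$ to any configuration of the form $(u,v_1,\ldots,v_{k-1})$.
A {\em route of length $\ell\geq1$} consists of $\ell$ successive
$1$-transitions.
\end{definition}

\begin{definition}[{\bf Snake Game}]
Given $\langle G,k,\init,\fin\rangle$, where $\init$ and $\fin$ are
configurations, the {\sc Snake Game} problem asks whether some route leads from
$\init$ to $\fin$.
\end{definition}

For $k=1$, any two configurations form a $1$-transition, so we assume that
$k\geq2$. (To admit routes of length $0$ as well, first test whether
$\init=\fin$.)

\paragraph{Words.}
We describe a route by the track that the snake leaves behind. A {\em word} is
a finite sequence of vertices, called its {\em letters}. We write $|w|$ for the
number of letters of $w$, and $wz$ for the concatenation of $w$ and $z$. Let
$s$ and $f$ be the words that spell $\init$ and $\fin$, respectively, from tail
to head.

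\begin{definition}[{\bf Legal Word, Trace, Solution}]
A word is {\em legal} if its consecutive letters are adjacent in $G$, and any
two of its letters that are fewer than $k$ positions apart are different. A
{\em trace} is a legal word that starts with $s$, and its {\em head} is its
last letter. A {\em solution} is a trace with more than $k$ letters that ends
with~$f$.
\end{definition}

A word with at least $k$ letters is legal exactly when every window of $k$
consecutive letters spells a configuration from tail to head. Shifting the
window by one letter is a $1$-transition. This gives the following observation.

\begin{observation}\label{obs:words}
The routes of length $\ell$ from $\init$ to $\fin$ correspond one-to-one to the
solutions with $k+\ell$ letters.
\end{observation}

\paragraph{Arithmetic.}
We work in the word RAM model. Fix a prime $q$ with $n\leq q\leq2n$. It exists
by Bertrand's postulate, and a linear sieve finds it in time
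$\OO(n)$~\cite{GM78}. We identify the vertices of $G$ with distinct elements of
the field $\mathbb{F}_q$. All polynomials and linear combinations are over this
field.

\section{FPT Algorithm on General Graphs}\label{sec:fpt}

By Observation~\ref{obs:words}, our task is to find a shortest solution. We
first define a polynomial that records how a trace may be continued.

\begin{definition}[{\bf Collision Polynomial}]
Let $w$ be a trace, and let $v_i$ be its $i$-th letter from the end, so that
$v_1$ is its head. The {\em collision polynomial} of $w$ is
\[
  p_w(x_1,\ldots,x_{k-2})=\prod_{j=1}^{k-2}\ \prod_{i=2}^{k-j}(x_j-v_i).
\]
For a word $z=z_1z_2\cdots$ with $|z|\geq k$, we abbreviate
$p_w(z_1,\ldots,z_{k-2})$ to $p_w(z)$.
\end{definition}

For example, for $k=2,3,4$ the polynomial is $1$, \ $x_1-v_2$, \ and
$(x_1-v_2)(x_1-v_3)(x_2-v_2)$, respectively.

\begin{lemma}\label{lem:poly}
Let $w$ be a trace with head $v$, and let $z$ be a word with $|z|\geq k$. Then,
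$wz$ is legal if and only if $vz$ is legal and $p_w(z)\neq0$.
\end{lemma}

\begin{proof}
Legality is a condition on pairs of positions. The pairs inside $w$ satisfy it,
and the pairs inside $vz$ satisfy it if and only if $vz$ is legal. Each
remaining pair consists of a letter $v_i$ with $i\geq2$ and a letter $z_j$ with
$j\geq1$. These are $i+j-1\geq2$ positions apart, so the only requirement is
that $z_j\neq v_i$ when $i+j\leq k$. The differences $z_j-v_i$ for these pairs
are exactly the factors of $p_w(z)$.
\end{proof}

Algorithm~\ref{alg:bfs} is a BFS over traces that extends a trace only if its
polynomial enlarges the span stored at its head. For $k=2$ it expands each
vertex at most once, like ordinary BFS. For $k=3$ it expands each vertex at
most twice, for two different predecessors.

\begin{algorithm}[ht]
  let $L$ be the list whose only entry is $s$\;
  let $B_v=\emptyset$ for every vertex $v$\;
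  \While{$L$ has an unprocessed entry}{
    process the first such entry $w$, and let $v$ be its head\;
    \If{$p_w\notin\operatorname{span}(B_v)$}{
      mark $w$ as {\em kept}, and add $p_w$ to $B_v$\;
      append $wu$ to $L$ for every neighbor $u$ of $v$ such that $wu$ is legal\;
    }
  }
  \caption{Pruned breadth-first search.}
  \label{alg:bfs}
\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:bfs} terminates with $|L|\leq1+2m(k-1)!$, and it runs in
time $\OO((k!)^3m+n)$.
\end{lemma}

\begin{proof}
Every collision polynomial has degree $k-j-1$ in $x_j$. Hence all of them lie
in the span of the same
\[
  D=\prod_{j=1}^{k-2}(k-j)=(k-1)!
\]
monomials. Each set $B_v$ is linearly independent by construction, so at most
$D$ traces with head $v$ are kept. Each of them appends at most $\deg(v)$
entries to $L$, and therefore $|L|\leq1+2mD$.

We store an entry as its last $k$ letters and a pointer to the entry that it
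extends. Then each of the at most $2mD$ extensions $wu$ is tested and created
in time $\OO(k)$. We store a polynomial as a vector of $D$ coefficients, so
multiplying out $p_w$ takes time $\OO(k^2D)$. For each $v$ we maintain an
echelon basis of $\operatorname{span}(B_v)$. Testing $p_w$ against it and
updating it takes time $\OO(D^2)$ by Gaussian elimination, where we
cross-multiply to avoid divisions. The total time is
$\OO(mD(k^2D+D^2)+n)=\OO((k!)^3m+n)$.
\end{proof}

Next, we show that the pruning neither loses a continuation nor delays it.
Note that, as in every BFS, the entries of $L$ appear in order of nondecreasing
length.

\begin{lemma}\label{lem:replace}
Let $y$ be a trace, and let $z$ be a word with $|z|\geq k$ such that $yz$ is
legal. Then, there is a kept trace $w$ such that $|w|\leq|y|$ and $wz$ is
legal.
\end{lemma}

\begin{proof}
We use induction on $|y|$, for all $z$ simultaneously.

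We first find an entry $t$ of $L$ such that $|t|\leq|y|$ and $tz$ is legal. If
$y=s$, take $t=s$. Otherwise, write $y=y'u$, where $y'$ is a trace and $u$ is a
vertex. The inductive hypothesis, applied to $y'$ and $uz$, gives a kept trace
$w'$ such that $|w'|\leq|y'|$ and $w'uz$ is legal. In particular, $w'u$ is
legal, so it was appended to $L$. Take $t=w'u$.

If $t$ is kept, we are done. Otherwise, let $v$ be its head. Then $p_t$ is a
linear combination of polynomials $p_w$ of kept traces $w$ that have head $v$
and precede $t$ in $L$. By Lemma~\ref{lem:poly}, $vz$ is legal and
$p_t(z)\neq0$. Hence $p_w(z)\neq0$ for one of these traces $w$, and
Lemma~\ref{lem:poly} shows that $wz$ is legal. Since $w$ precedes $t$ in $L$,
we have $|w|\leq|t|\leq|y|$.
\end{proof}

Taking $z=f$ now yields the main theorem.

\begin{theorem}\label{thm:main}
{\sc Snake Game} can be solved deterministically in time $\OO((k!)^3m+n)$.
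Within the same time, a shortest route from $\init$ to $\fin$ can be found
whenever a route exists.
\end{theorem}

\begin{proof}
A solution with $k+\ell$ letters, where $1\leq\ell<k$, can only be $s$ followed
by the last $\ell$ letters of $f$. We test these $k-1$ words, and return the
shortest one that is a solution, if any.

Otherwise, every solution has at least $2k$ letters, and so it has the form
$yf$ for a trace $y$. We run Algorithm~\ref{alg:bfs} and return $wf$ for the
first kept trace $w$ such that $wf$ is legal. If there is no such trace, we
report that no route exists. Any word returned is a solution. Conversely, if
$yf$ is a solution, then Lemma~\ref{lem:replace} with $z=f$ shows that we
return a solution with at most $|yf|$ letters. By Observation~\ref{obs:words},
the answer is correct and the route is a shortest one.

It remains to account for the tests. If one of the $k-1$ short words ends with
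$f$, then $s$ and $f$ overlap in it, so its consecutive letters are adjacent.
For a word $wf$, the one new adjacency is looked up in constant time once the
neighbors of the first letter of $f$ have been marked. The rest of each test
consists of $\OO(k^2)$ comparisons of letters, and the route is recovered by
following the pointers. Thus, the work outside Algorithm~\ref{alg:bfs} takes
time $\OO(n+k^3+k^2|L|)$, and Lemma~\ref{lem:time} gives the stated bound.
\end{proof}

Since $(k!)^3\leq k^{3k}$ and $m\leq n^2$, Theorem~\ref{thm:main} implies the
bound $k^{\OO(k)}n^3\log^2n$ of~\cite{GSZ}. This remains true if each
arithmetic operation is charged $\OO(\log^2n)$ time.

\section{Conclusion and Directions for Future Research}\label{sec:conclusion}

We derived the fixed-parameter tractability of {\sc Snake Game}, including
shortest routes, from one polynomial and one breadth-first search. The proof
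never traverses an edge backwards, so it also applies to directed graphs.

A natural next question is whether time $2^{\OO(k)}n^{\OO(1)}$ is possible. A
better rule for pruning arbitrary families of configurations, while preserving
all of their continuations, cannot achieve this. Indeed, in the complete graph
on $k$ vertices the head can only chase the tail. Hence each of the $(k-1)!$
configurations with a given head has a continuation that none of the others
allows.

\end{document}
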